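\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}

\title{Lebesgue spectrum on every energy surface,\\ and a Sard theorem for mixing invariant tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct real analytic perturbations of a completely integrable Hamiltonian for which every energy surface is a uniquely ergodic torus with countable Lebesgue spectrum. In contrast, for every smooth Hamiltonian, the Lagrangian tori that carry a mixing reparametrization of a translation flow are confined to a set of energies of Hausdorff dimension zero. This becomes false in finite smoothness, and also if mixing is replaced by weak mixing. Almost every analytic perturbation has no analytic mixing torus of this kind.
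\end{abstract}

\section{Introduction}

In his 1954 ICM address \cite{K54}, Kolmogorov asked which spectra occur in analytic conservative systems, and he stressed that what matters in mechanics is the behavior of most motions of typical systems. Abdedou, Fayad and Kessi \cite{AFK} showed that an analytic nearly integrable Hamiltonian can have an invariant torus with Lebesgue spectrum. Their tori lie on one energy surface of a very special Hamiltonian, which leaves the following questions. {\it Can invariant tori with Lebesgue spectrum fill a set of positive measure in an analytic nearly integrable system? Can Lagrangian tori that carry reparametrized translation flows, as in \cite{AFK}, do so? Does a typical system have any torus of the latter kind with Lebesgue spectrum?}

We answer yes to the first question, no to the second, and no to the third for analytic tori. Let $\T=\R/\Z$ and $n=d+1$. On $\T^{2n-1}\times\R$, with coordinates $(x,y,v,h)\in\T^d\times\T\times\T^d\times\R$, consider for $\alpha\in\R^d$ the constant symplectic form
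\[
\Omega_\alpha=\sum_{i=1}^d(dx_i-\alpha_i\,dy)\wedge dv_i+dy\wedge dh .
\]
The Hamiltonian $H_0=h$ is completely integrable. Its flow is the translation flow of frequency $(\alpha,1)$ on each Lagrangian torus $\{(v,h)={\rm const}\}$.

\begin{theorem}\label{th.all}
For every $n\ge5$ there are $\alpha\in\R^{n-1}$ and a real analytic Hamiltonian $H$ on $(\T^{2n-1}\times\R,\Omega_\alpha)$ such that every energy surface of $H$ is a torus on which the flow is minimal, uniquely ergodic, of zero entropy, and has Lebesgue spectrum of infinite multiplicity. With $\alpha$ fixed, $H-H_0$ can be made arbitrarily small on any given complex strip.
\end{theorem}

The function $\cos2\pi H$ will be well defined on the closed manifold $\T^{2n}$, where it has the same properties on every component of every regular level. By the KAM theorem, no such statement can hold near a nondegenerate integrable Hamiltonian.

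Let now $H$ be a Hamiltonian on a second countable symplectic manifold of dimension $2n$. A {\it reparametrized torus} of $H$ is the image of a $C^\infty$ Lagrangian embedding of $\T^n$ that sends a vector field $\omega/\Phi(\theta)$ to $X_H$, where $\omega\in\R^n$ has rationally independent coordinates and $\Phi>0$. The torus is {\it rigid} if its flow converges uniformly to the identity along some sequence of times tending to infinity. A rigid flow has purely singular spectrum and is not mixing.

\begin{theorem}\label{th.sard}
For every $C^\infty$ Hamiltonian, the set of energies of the reparametrized tori that are not rigid has Hausdorff dimension zero. In particular, the reparametrized tori that are mixing, or that have an absolutely continuous component in their spectrum, fill a set of zero Liouville measure.
\end{theorem}

There is no assumption of convexity, nondegeneracy, genericity or closeness to an integrable system. The exceptional set of energies can be dense (Remark \ref{rem.dense}). The next result shows that infinite smoothness is needed, and that rigidity cannot be improved to discrete spectrum.

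\begin{theorem}\label{th.fol}
On $\T^n\times\R^n$ with its standard symplectic form, the following holds.
\begin{enumerate}
\item[(a)] For every integer $r\ge1$ and all large $n$, there are $\omega\in\R^n$ and arbitrarily $C^{r+1}$ small perturbations of $\omega\cdot p$ whose whole phase space is continuously foliated by reparametrized tori of class $C^r$, each with countable Lebesgue spectrum.
\item[(b)] For every $n\ge2$, there are $\omega\in\R^n$ and arbitrarily small real analytic perturbations of $\omega\cdot p$ whose whole phase space is continuously foliated by real analytic reparametrized tori, each weakly mixing.
\end{enumerate}
\end{theorem}

For the third question, view $U=\T^n\times(-\frac12,\frac12)^n$, with its standard form, as a subset of $\T^{2n}$. The functions $W_l(z)=\cos(2\pi l\cdot z)+\sin(2\pi l\cdot z)$, $l\in\Z^{2n}$, form a real trigonometric basis.

\begin{theorem}\label{th.typ}
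Let $H_*\in C^\infty(U)$ and $\epsilon,\varrho>0$, and let the $a_l$ be independent and uniformly distributed in $[-1,1]$. Almost surely, for the Hamiltonian
\[
H=H_*+\epsilon\sum_{l\in\Z^{2n}}a_l\,e^{-\varrho|l|}\,W_l,
\]
every reparametrized torus whose function $\Phi$ is real analytic is rigid.
\end{theorem}

The study of reparametrized translation flows began with Kolmogorov's linearization theorem for Diophantine frequencies \cite{K53} and Shklover's weakly mixing examples \cite{Sh}. Yoccoz \cite{Y} introduced frequency vectors whose coordinates take turns in being extremely close to rationals. Fayad \cite{F} used them to obtain analytic mixing reparametrizations on $\T^3$. In \cite{AFK} this mechanism is combined with the spectral criterion of Fayad, Forni and Kanigowski \cite{FFK}, and the key observation is that on $\T^5$ three directions can be stretched at all times. Outside the Hamiltonian setting, a smooth diffeomorphism of $\T^3$ with simple Lebesgue spectrum was recently constructed in \cite{O}.

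Katok \cite{Ka} obtained smooth ergodic perturbations of degenerate integrable Hamiltonians. Wang, Yu and Zhou \cite{WYZ} recently constructed smooth mixing pseudo-rotations of the disc, and announced versions on symplectic balls and analytic versions on $\T^2$. The work closest to Theorem \ref{th.all} is that of Fayad and Saprykina \cite{FS}. They perturb rotators analytically, with several Liouville frequencies, and obtain topological weak mixing and diffusion at all times on unbounded energy surfaces. We borrow this idea from them, the three directions of stretch from \cite{AFK}, and the use of one conserved action as a parameter from constructions such as \cite{FF}. Constant irrational symplectic forms were used by Zehnder \cite{Z} and Herman \cite{H91} to produce energy surfaces without closed orbits.

On the side of Lagrangian tori, Herman found weakly mixing tori in the closure of the KAM tori of generic systems (see \cite{FGS}). Arnaud and Xue \cite{AX} extended the Arnold--Liouville theorem to $C^1$ foliations under a nondegeneracy condition. Theorem \ref{th.fol}(b) shows how badly its conclusion can fail for continuous foliations of degenerate systems. We know of no earlier result like Theorem \ref{th.sard}.

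The idea behind Theorem \ref{th.sard} is the classical relation between period and energy \cite{G}. On a manifold of periodic orbits, the period is locally a function of the energy wherever the restriction of $H$ is regular. So the period can vary at fixed energy only at a critical value of this restriction. A non rigid reparametrized torus has no periodic orbit. But at infinitely many time scales it looks like a family of quasi-periodic subtori that move at different speeds. Certain weighted Birkhoff averages almost vanish there, and their common zero set replaces the manifold of periodic orbits. The symplectic structure turns the difference of speeds into a Lagrange multiplier relation between $dH$ and the differentials of these averages. We conclude with Yomdin's quantitative Sard theorem.

Our results have two limitations. The form in Theorem \ref{th.all} is not exact, and we do not obtain an analytic example in $\R^{2n}$. Also, Theorems \ref{th.sard} and \ref{th.typ} say nothing about Lagrangian tori with other kinds of dynamics. Some restriction is needed in Theorem \ref{th.sard}: if the flow of $\omega/\Phi$ is mixing, then the Hamiltonian $\omega\cdot p/\Phi(\theta)+p'$, with one more degree of freedom, has a non rigid invariant Lagrangian torus $\{p=0,\ p'=E\}$ on every level.

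\section{Notations and definitions}

\begin{itemize}
\item We write $e(t)=e^{2\pi it}$. The letters $c,C$ denote positive constants that may change from line to line.

\item {\it Hamiltonian flows.} The field $X_H$ is defined by $\Omega(X_H,\cdot)=dH$, and the standard form is $\sum d\theta_i\wedge dp_i$. By minimality, $H$ is constant on a reparametrized torus. If $\Omega$ is exact, the Lagrangian condition in the definition is automatic, as in \cite{H89}. Indeed, the pull-back of $\Omega$ to $\T^n$ is closed and has $\omega$ in its kernel. So it is invariant under a minimal translation flow, hence constant, hence zero.

\item {\it Special flows.} Let $S$ be a homeomorphism of a torus $Y$ that preserves Haar measure, and let $\varphi>0$ be continuous. The special flow is $T^t(z,s)=(z,s+t)$ on the quotient of $Y\times\R$ by $(z,s)\sim(Sz,s-\varphi(z))$. We write $\varphi_m$, $m\in\Z$, for the Birkhoff sums of $\varphi$. For $\xi\in\R$ we define the unitary operator $V_\xi$ of $L^2(Y)$ by
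\[
V_\xi a=e(-\xi\varphi)\,a\circ S,\qquad\text{so that}\qquad V_\xi^ma=e(-\xi\varphi_m)\,a\circ S^m .
\]
The number $\xi$ is an eigenvalue of the flow if and only if $V_\xi$ has a nonzero fixed vector.
\end{itemize}

\section{The construction and precise statements}

\subsection{The choice of the frequency vector}

Let $2\le q_1<q_2<\cdots$ be powers of $2$ with $q_{j+1}/q_j\to\infty$. Let $i(j)\in\{1,\dots,d\}$ be congruent to $j$ modulo $d$. Put
\[
\alpha_i=\sum_{j:\,i(j)=i}\frac1{q_j},\qquad \omega=(\alpha,1),\qquad
\delta_j=\sum_{l\ge1}\frac{q_j}{q_{j+ld}}\in\Big[\frac{q_j}{q_{j+d}},\frac{2q_j}{q_{j+d}}\Big].
\]
Since $q_j\alpha_{i(j)}-\delta_j$ is an integer, there is $k_j\in\Z^n$ such that, for $\theta=(x,y)$,
\[
k_j\cdot\theta=q_jx_{i(j)}-(q_j\alpha_{i(j)}-\delta_j)\,y .
\]
It satisfies $k_j\cdot\omega=\delta_j$ and $|k_j|\le2q_j$.

\begin{lemma}
The coordinates of $\omega$ are rationally independent.
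\end{lemma}

\begin{proof}
Suppose $l\cdot\alpha\in\Z$ with $l\in\Z^d\setminus\{0\}$, and take $j$ large with $l_{i(j)}\ne0$. Then $q_{j-1}\sum_{j'\ge j}l_{i(j')}/q_{j'}$ is an integer. It equals $(l_{i(j)}+o(1))\,q_{j-1}/q_j$, which is nonzero and tends to $0$. This is impossible.
\end{proof}

\subsection{The choice of the Hamiltonian}

We use three sets of parameters $d,q_j,b_j,\lambda_j$.
\begin{enumerate}
\item[(I)] $d\ge4$, \ $q_{j+1}=2^{q_j^3}$, \ $b_j=2^{-q_j^2}$, \ $\lambda_j=1$.
\item[(II)] Given $r\ge1$, let $\kappa=(r+2)^2$ and $\gamma=(\kappa+1)^{1/d}$, where $d\ge6\kappa$ is so large that
\begin{equation}\label{eq.gamma}
\gamma^{6\kappa+1}<\frac{\kappa-1/3}{\kappa-2/3}.
\end{equation}
Take $q_j=2^{\lfloor\gamma^j/(\gamma-1)\rfloor}$, \ $b_j=\delta_jq_j^2$, \ $\lambda_j=q_j^{r+4}$. Then $q_{j+d}\asymp q_j^{\kappa+1}$ and $\delta_j\asymp q_j^{-\kappa}$.
\item[(III)] $d\ge1$, \ $\lambda_j=2^{q_j^2}$, \ $q_{j+1}=2^{\lambda_j^2}$, \ $b_j=\delta_jq_j^2$.
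\end{enumerate}
From now on sums over $j$ start at a large index $j_0$. For $(\theta,E)\in\T^n\times\R$ let
\[
g(\theta,E)=\sum_j\frac{b_j}{2\pi\lambda_j}\sin2\pi(k_j\cdot\theta+\lambda_jE),
\]
\[
\Phi_E(\theta)=1+\partial_Eg(\theta,E)=1+\sum_jb_j\cos2\pi(k_j\cdot\theta+\lambda_jE).
\]
In cases (I) and (III), $g$ is entire and tends to $0$ on every complex strip as $j_0\to\infty$. In case (II) we have $b_j\lambda_j^r\asymp q_j^{-2}$, so $g$ tends to $0$ in $C^{r+1}$. We define $H$ on $\T^n\times\R^n$ implicitly by
\begin{equation}\label{eq.H}
\omega\cdot p=H(\theta,p)+g\big(\theta,H(\theta,p)\big).
\end{equation}
By the contraction principle $H$ is well defined, is as regular as $g$, and $H-\omega\cdot p$ is small in the same sense as $g$. Differentiating \eqref{eq.H}, we find the equations of motion on $\{H=E\}$:
\begin{equation}\label{eq.motion}
\dot\theta=\frac{\omega}{\Phi_E(\theta)},\qquad \dot p=\frac{\partial_\theta g(\theta,E)}{\Phi_E(\theta)} .
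\end{equation}

In case (I), put $v=(p_1,\dots,p_d)$ and $h=\omega\cdot p$. The standard form becomes $\Omega_\alpha$, and $H$ depends only on $(\theta,h)$. So we may take $v$ modulo $\Z^d$. Each energy surface $\{h=E+g(\theta,E)\}$ is then a torus with coordinates $(\theta,v)$. Also $H(\theta,h+1)=H(\theta,h)+1$, so $\cos2\pi H$ is defined on $\T^{2n}$.

In cases (II) and (III), let
\[
u(\theta,E)=-\sum_j\frac{q_j^2}{4\pi^2\lambda_j}\cos2\pi(k_j\cdot\theta+\lambda_jE),
\qquad\text{so that}\qquad \omega\cdot\partial_\theta u=g .
\]
As a function of $\theta$, $u$ is $C^{r+1}$ in case (II) and entire in case (III), and it depends continuously on $E$. The map $(\theta,\eta)\mapsto(\theta,\eta+\partial_\theta u(\theta,\omega\cdot\eta))$ is a homeomorphism of $\T^n\times\R^n$, with inverse given by $\eta=p-\partial_\theta u(\theta,H(\theta,p))$. The image of $\T^n\times\{\eta\}$ is a Lagrangian graph in the level $E=\omega\cdot\eta$. By \eqref{eq.motion} it is invariant and carries the flow of $\omega/\Phi_E$.

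\subsection{The special flows}

Fix $E$. We consider the flow on the energy surface in case (I), and the flow of $\omega/\Phi_E$ in the other cases. The section $\{y=0\}$ represents it as a special flow. For $x\in\T$ and $m\in\Z$ put
\begin{align*}
\tau_{j,m}(x)&=b_j\int_0^m\cos2\pi(q_jx+\lambda_jE+s\delta_j)\,ds\\
&=b_j\,s_j(m)\cos2\pi\Big(q_jx+\lambda_jE+\frac{m\delta_j}2\Big),\qquad\text{where}\quad s_j(m)=\frac{\sin\pi m\delta_j}{\pi\delta_j}.
\end{align*}
Integrating \eqref{eq.motion} gives the Birkhoff sums of the ceiling function:
\begin{equation}\label{eq.roof}
\varphi_m(x)=m+\sum_j\tau_{j,m}(x_{i(j)}).
\end{equation}
In cases (II) and (III) the base is $Sx=x+\alpha$ on $Y=\T^d$. In case (I) it acts on $Y=\T^{2d}$ by
\begin{equation}\label{eq.base}
S^m(x,v)=\Big(x+m\alpha,\ v+\sum_jq_j\,\tau_{j,m}(x_{i(j)})\,\mathbf e_{i(j)}\Big),
\end{equation}
where $(\mathbf e_i)$ is the standard basis. Theorems \ref{th.all} and \ref{th.fol} thus reduce to the following.

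\begin{theorem}\label{th.special}
For every $E\in\R$, the special flow is minimal, uniquely ergodic and of zero entropy. It has countable Lebesgue spectrum in cases {\rm(I)} and {\rm(II)}, and it is weakly mixing in case {\rm(III)}.
\end{theorem}

\section{Birkhoff sums and their stretch}

We measure the stretch through oscillatory integrals. Van der Corput's lemma \cite[Chapter VIII]{St} states that $|\int_Ie(\Psi)|\le C\Lambda^{-1/2}$ when $|\Psi''|\ge\Lambda$ on the interval $I$.

\begin{lemma}\label{lem.osc}
Let $\Theta(x)=A\cos2\pi(qx+x_0)+\Theta_1(x)$, where $q\ge1$ is an integer, $|A|\ge1$, and $|\Theta_1'|,|\Theta_1''|\le|A|^{1/2}$. Then $|\int_0^1e(\Theta(x)+kx)\,dx|$ is at most $C|A|^{-1/3}$ for every $k\in\R$, and at most $C|A|^{-1/2}$ if $|k|\le|A|^{1/2}$.
\end{lemma}

\begin{proof}
The set where the cosine has modulus at least $|A|^{-1/3}$ consists of at most $2q+1$ intervals, on which $|\Theta''|\ge q^2|A|^{2/3}$. Its complement has measure at most $C|A|^{-1/3}$. This gives the first bound.

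For the second, cut $[0,1]$ at the points where the cosine has modulus $1/2$. Where the modulus is larger, $|\Theta''|\ge q^2|A|$, and each interval contributes at most $Cq^{-1}|A|^{-1/2}$. The other intervals have length at most $1/q$, and on them $|\Theta'+k|\ge q|A|$ and $|\Theta''|\le Cq^2|A|$. By integration by parts each contributes at most $C/(q|A|)$.
\end{proof}

Let $a=e(k\cdot x+l\cdot v)$ and $a'=e(k'\cdot x+l'\cdot v)$ be characters of $Y$, with $l=l'=0$ in cases (II) and (III). Write $c_m(\xi)=\langle V_\xi^ma,a'\rangle$.

\begin{proposition}\label{prop.stretch}
\leavevmode
\begin{enumerate}
\item In cases {\rm(I)} and {\rm(II)}, if $\Xi\subset\R\setminus\{0\}$ is compact, then $|c_m(\xi)|\le C(1+|m|)^{-6/5}$ for all $m\in\Z$ and $\xi\in\Xi$. The constant does not depend on the first coordinates of $k$ and $k'$.
\item In case {\rm(I)} with $\xi=0$ and $l\ne0$, and in case {\rm(III)} with $\xi\ne0$, we have
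\[
\liminf_{M\to\infty}\frac1M\sum_{0\le m<M}|c_m(\xi)|=0 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
If $l\ne l'$ then $c_m=0$. If $l=l'$, then \eqref{eq.roof} and \eqref{eq.base} give $|c_m(\xi)|=\prod_{i=1}^d|I_i|$, where
\[
I_i=\int_0^1e\Big((k-k')_i\,x+\sum_{j:\,i(j)=i}(l_iq_j-\xi)\,\tau_{j,m}(x)\Big)dx .
\]
Each $|I_i|$ is at most $1$, and we may assume that $|m|$ is large. We will apply Lemma \ref{lem.osc} to $I_{i(j)}$ with $A=(l_{i(j)}q_j-\xi)\,b_js_j(m)$, and with $\Theta_1$ the sum of the terms of index $j'\ne j$. In all the situations considered, $|l_{i(j)}q_j-\xi|\ge c$ for large $j$. We use the bounds
\begin{equation}\label{eq.s}
|s_j(m)|\le\min(|m|,\delta_j^{-1}),\qquad\text{and}\qquad |s_j(m)|\ge\tfrac2\pi|m|\ \text{ if }\ |m|\delta_j\le\tfrac12 .
\end{equation}

{\it Case {\rm(I)}.} Let $\sqrt{q_J}\le|m|<\sqrt{q_{J+1}}$ and $j\in\{J-3,J-2,J-1\}$. Then $q_j^3\le2\log_2|m|$, so that $b_j=|m|^{-o(1)}$. Since $j+d\ge J+1$, we also have $|m|\delta_j\le2q_j/\sqrt{q_{J+1}}\le1/2$. Hence $|A|\ge|m|^{9/10}$.

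By \eqref{eq.s}, a term of index $j'\le j-d$ has $C^2$ norm at most $Cq_{j'}^3b_{j'}/\delta_{j'}\le Cq_{j'}^2b_{j'}q_j$. A term of index $j'\ge j+d$ has $C^2$ norm at most $Cq_{j'}^3b_{j'}|m|\le Cq_{j'}^4b_{j'}$. So $\|\Theta_1\|_{C^2}\le Cq_j\le|A|^{1/2}$, and Lemma \ref{lem.osc} applies in three different coordinates. We use its first bound if $i(j)=1$ and its second bound otherwise. Since $\frac9{10}(\frac13+\frac12+\frac12)=\frac65$, this proves the first assertion.

For the second, choose $i$ with $l_i\ne0$ and $J$ with $i(J-1)=i$. The same estimates for $j=J-1$ give $|c_m(0)|\le Cm^{-3/10}$ for $\sqrt{q_J}\le m<\sqrt{q_{J+1}}$. Take $M=\lfloor\sqrt{q_{J+1}}\rfloor$.

{\it Cases {\rm(II)} and {\rm(III)}.} Suppose that
\begin{equation}\label{eq.window}
(q_j\delta_j)^{-1}\le|m|\le(2\delta_j)^{-1}.
\end{equation}
Then $|A|\ge cq_j$. A term of index $j'\le j-d$ has $C^2$ norm at most $Cq_{j'}^4$, and these terms sum to at most $Cq_{j-d}^4\le Cq_j^{2/5}$. For $j'\ge j+d$ we have $|m|\le q_{j'}$, so the $C^2$ norm is at most $C\delta_{j'}q_{j'}^5$, which is summable. Therefore Lemma \ref{lem.osc} gives $|I_{i(j)}|\le Cq_j^{-1/3}$, uniformly in $k$ and $k'$. In case (III) we conclude by taking $M=\lfloor(2\delta_j)^{-1}\rfloor$.

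In case (II), condition \eqref{eq.window} holds for large $|m|$ whenever $q_j^{\kappa-2/3}\le|m|\le q_j^{\kappa-1/3}$. Since $\log q_{j+1}/\log q_j\to\gamma$, it follows from \eqref{eq.gamma} that this is true for $6\kappa$ consecutive values of $j$. They correspond to distinct coordinates, and each gives a factor $C|m|^{-1/(3\kappa)}$. Hence $|c_m(\xi)|\le C|m|^{-2}$.
\end{proof}

\section{From stretch to Lebesgue spectrum. Proof of Theorem \ref{th.special}}

\subsection{Unique ergodicity and weak mixing}

By the mean ergodic theorem, $\frac1M\sum_{m<M}\langle V_\xi^ma,a\rangle$ converges to the squared norm of the projection of $a$ on the fixed vectors of $V_\xi$. In case (III), Proposition \ref{prop.stretch} shows that this projection vanishes for all characters when $\xi\ne0$. So the flow has no nonzero eigenvalue.

In case (I), the same argument shows that the characters with $l\ne0$ are orthogonal to the $S$-invariant functions. So these functions depend only on $x$, and are constant. An ergodic torus extension of a uniquely ergodic homeomorphism is uniquely ergodic \cite{Fu}. As Haar measure has full support, $S$ is also minimal. It has zero entropy because it is an isometric extension of a translation. In the other two cases $S$ is a minimal translation. These three properties pass to the special flow.

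\subsection{Absolute continuity}

We are now in case (I) or (II). For a character $a$ and a Schwartz function $\psi$ with $\hat\psi\in C_c^\infty(\R\setminus\{0\})$, the formula
\[
[a,\psi](z,s)=\sum_{m\in\Z}a(S^mz)\,\psi(s-\varphi_m(z))
\]
defines a bounded function on the space of the special flow. For $F$ in $L^2$ of that space, unfolding gives $\langle F,[a,\psi]\rangle=\int_{Y\times\R}F\,\bar a\,\bar\psi$.

Suppose that $F$ is orthogonal to all the $[a,\psi]$. For each $a$, the function $s\mapsto\int_YF(z,s)\bar a(z)\,dz$ is uniformly locally square integrable, and its Fourier transform is supported at $0$. So it is constant. Hence $F$ is invariant, and constant by ergodicity.

By unfolding and Plancherel's formula,
\[
\big\langle[a,\psi]\circ T^t,[a',\psi]\big\rangle
=\sum_m\int_\R e(t\xi)\,|\hat\psi(\xi)|^2\,\langle V_\xi^ma,a'\rangle\,d\xi
=\int_\R e(t\xi)\,|\hat\psi(\xi)|^2\,\cD_{a,a'}(\xi)\,d\xi,
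\]
where $\cD_{a,a'}(\xi)=\sum_m\langle V_\xi^ma,a'\rangle$. This series converges uniformly on the support of $\hat\psi$ by Proposition \ref{prop.stretch}. So the spectrum is absolutely continuous on the orthocomplement of the constants.

\subsection{Infinite multiplicity}

Write this orthocomplement as a direct integral $\int^\oplus\mathcal H_\xi\,d\xi$. For $k\in\Z$ let $a_k=e(kx_1)$. For almost every $\xi$, the components of the functions $[a_k,\psi]$ in $\mathcal H_\xi$ have Gram matrix $|\hat\psi(\xi)|^2\,\cD_{a_k,a_{k'}}(\xi)$. So it suffices to prove that the matrix
\[
\cD_{a_k,a_{k'}}(\xi)=\sum_me(mk\alpha_1)\,\langle V_\xi^m1,a_{k'-k}\rangle
\]
has infinite rank for every $\xi\ne0$.

Each term of the sum tends to $0$ as $|k-k'|\to\infty$. By the uniform bound of Proposition \ref{prop.stretch}, so does the sum of their moduli. The diagonal entries are the values at $k\alpha_1$ of a continuous function on $\T$ of mean $1$, so infinitely many of them have modulus larger than $1/2$. Choosing such indices far apart, we obtain diagonally dominant submatrices of any size. Thus $\dim\mathcal H_\xi=\infty$ for almost every $\xi\in\R$. \hfill$\Box$

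\begin{remark}\label{rem.dense}
Restricted to $l=0$, the proof shows that the flow of $\omega/\Phi_0$ has countable Lebesgue spectrum in case (I). With the parameters of that case, use in \eqref{eq.H} the entire function
\[
g=\sum_jb_j\,\frac{\sin(2\pi j!E)}{2\pi j!}\,\cos(2\pi k_j\cdot\theta).
\]
For rational $E$, both $g(\cdot,E)$ and $1+\partial_Eg(\cdot,E)-\Phi_0$ are trigonometric polynomials of zero mean, hence coboundaries. So every rational energy level in $\T^n\times\R^n$ is foliated by reparametrized tori with countable Lebesgue spectrum.
\end{remark}

\section{Non rigid reparametrizations and their shear}\label{sec.shear}

We turn to Theorems \ref{th.sard} and \ref{th.typ}. Periodic orbits are rigid, so let $n\ge2$. In this section $\omega\in\R^n$ is any vector with rationally independent coordinates, $\Phi>0$ is any smooth function on $\T^n$, and $T^t$ is the flow of $\omega/\Phi$. Rescaling $\omega$ and $\Phi$ together, we assume that $\int\Phi=1$. Fix integers $N\ge1$ and $\nu\ge2n+2$, and put
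\[
B=\nu(N+4),\qquad \ell=B^{n+2}+n+1,\qquad \|f\|=\sum_{k\in\Z^n}(1+|k|)^{B^{n+2}}|\hat f(k)| .
\]
Then $\|f_1f_2\|\le\|f_1\|\,\|f_2\|$ and $\|f\|\le C\|f\|_{C^\ell}$. Throughout, $K$ is a large power of $2$, and constants do not depend on $K$.

\subsection{A gap between slow and fast frequencies}

\begin{lemma}\label{lem.gap}
There is $j\in\{1,\dots,n+1\}$ such that, with $P=K^{B^j}$, no $k\in\Z^n$ with $|k|\le K$ satisfies $P^{1-B}<|k\cdot\omega|\le P^{-1}$.
\end{lemma}

\begin{proof}
Let $\mathcal V_j\subset\R^n$ be spanned by the integer vectors with $|k|\le K$ and $|k\cdot\omega|\le K^{-B^j}$. These spaces decrease with $j$, so $\mathcal V_j=\mathcal V_{j+1}$ for some $j\le n+1$. Suppose $|k|\le K$ and $|k\cdot\omega|\le P^{-1}$. Then $k$ is a combination of at most $n$ independent generators of $\mathcal V_{j+1}$. By Cramer's rule and Hadamard's inequality, the coefficients have modulus at most $K^n$. Hence $|k\cdot\omega|\le nK^nP^{-B}\le P^{1-B}$.
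\end{proof}

Let $Q=P^\nu$. This is a power of $2$ that tends to infinity with $K$, and
\begin{equation}\label{eq.Q}
QP^{1-B}\le Q^{-N-2}.
\end{equation}
A vector $k$ with $|k|\le K$ is called {\it slow} if $|k\cdot\omega|\le P^{1-B}$, and {\it fast} otherwise. Let $\bar f$ be the slow part of the Fourier series of $f$, and let $f^*$ be the part with $|k|>K$. By Lemma \ref{lem.gap} the fast part can be integrated along $\omega$, and we get
\begin{equation}\label{eq.dec}
\begin{gathered}
f=\bar f+\partial_\omega f^\sharp+f^*,\\
|\partial_\omega\bar f|\le2\pi P^{1-B}\|f\|,\qquad \|f^\sharp\|\le P\|f\|,\qquad |f^*|\le P^{-B}\|f\| .
\end{gathered}
\end{equation}
The last bound holds because $P\le K^{B^{n+1}}$.

\subsection{Weighted Birkhoff averages}

Smooth weights are known to accelerate quasi-periodic averages (see for instance \cite{DY}). The gap allows us to use this with no Diophantine condition. For $\chi\in C_c^\infty(-1,1)$ let
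\[
\cA_\chi f(\theta)=\frac1Q\int\chi(t/Q)\,f(T^t\theta)\,dt .
\]

\begin{lemma}\label{lem.avg}
For large $K$ we have $c\le\bar\Phi\le C$. Moreover, for every $f$ with $\|f\|<\infty$ and every $\theta$,
\[
\Big|\cA_\chi f(\theta)-\frac{\overline{f\Phi}(\theta)}{\bar\Phi(\theta)}\int\chi\Big|\le CQ^{-N-2}\|f\| .
\]
\end{lemma}

\begin{proof}
By \eqref{eq.dec}, the mean of $\Phi(\theta+s\omega)$ over $0\le s\le Q$ equals $\bar\Phi(\theta)+O(QP^{1-B}+P/Q)$. This gives the first claim.

Fix $\theta$. Let $\mu=\overline{f\Phi}(\theta)/\bar\Phi(\theta)$ and $w=(f-\mu)\Phi$. Then $\|w\|\le C\|f\|$ and $\bar w(\theta)=0$. For $|t|\le Q$ we have $T^t\theta=\theta+s\omega$ with $|s|\le CQ$. Dividing the decomposition of $w$ by $\Phi$ and using \eqref{eq.Q}, we obtain
\[
f(T^t\theta)=\mu+\frac d{dt}\,w^\sharp(T^t\theta)+O(Q^{-N-2}\|f\|).
\]
An integration by parts gives
\[
\cA_\chi f(\theta)=\mu\int\chi+\cA_{\chi'}f_1(\theta)+O(Q^{-N-2}\|f\|),\qquad f_1=-\frac{w^\sharp}{Q},\quad\|f_1\|\le\frac CP\|f\| .
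\]
Apply the same identity to $(\chi',f_1)$, and continue. The derivatives of $\chi$ have zero integral, so no new main term appears. After $B$ steps the remaining average is $O(P^{-B}\|f\|)$.
\end{proof}

\subsection{Lack of rigidity forces shear}

\begin{lemma}\label{lem.shear}
If the flow is not rigid, then $\max|\bar\Phi-1|>P^{-2n-1}$ for all large $K$.
\end{lemma}

\begin{proof}
Suppose that the inequality fails for arbitrarily large $K$. By Dirichlet's theorem there is an integer $1\le s\le P^{2n}$ such that $s\omega$ is within $CP^{-2}$ of $\Z^n$. By \eqref{eq.dec}, the time that the flow takes to go from $\theta$ to $\theta+s\omega$ is
\[
\int_0^s\Phi(\theta+s'\omega)\,ds'=s+\Phi^\sharp(\theta+s\omega)-\Phi^\sharp(\theta)+O(sP^{-2n-1})=s+O(P^{-1}).
\]
So $T^s$ is uniformly $O(P^{-1})$ close to the identity. No nonzero multiple of $\omega$ lies in $\Z^n$, so $s\to\infty$ with $K$. Hence the flow is rigid.
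\end{proof}

\section{From shear to critical values}

\subsection{Criterion for a small set of values}

Let $U$ be an open subset of a product of a torus and a Euclidean space, and let $\cK\subset U$ be compact. Let $X$ be a smooth vector field on $U$ with local flow $\phi^t$, and let $G\in C^\infty(U)$. Fix integers $A,N\ge1$ and $\ell\ge N+1$. Fix also a nonnegative $\chi\in C_c^\infty(-1,1)$ of integral $1$. For $Q\ge1$ put
\[
R_Qf(z)=\int\chi(t/Q)\,\frac d{dt}f(\phi^tz)\,dt=-\frac1Q\int\chi'(t/Q)\,f(\phi^tz)\,dt .
\]
Let $\cF_Q$ be the set of smooth real functions with $\|f\|_{C^\ell(U)}\le Q$.

\begin{definition}
A point $z$ is {\it $Q$-critical} if
\begin{enumerate}
\item[(a)] $\phi^tz\in\cK$ and $\|D\phi^{t-s}(\phi^sz)\|\le Q^A$ for all $|s|,|t|\le Q$;
\item[(b)] $|R_Qf(z)|\le Q^{-N}$ for every $f\in\cF_Q$;
\item[(c)] $|dG(z)-d(R_Qf)(z)|<Q^{-N}$ for some $f\in\cF_Q$.
\end{enumerate}
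\end{definition}

\begin{theorem}\label{th.crit}
The values of $G$ at the $Q$-critical points are covered by $CQ^{(2A+2)\dim U}$ intervals of length $Q^{-N}$. The constant $C$ does not depend on $Q$. It depends on $X$ and $G$ only through bounds for their $C^{N+1}$ norms on a fixed compact neighborhood of $\cK$.
\end{theorem}

The point is that the exponent in the number of intervals does not depend on $N$. The proof is given in Section \ref{sec.crit}.

\subsection{The linearized flow along a reparametrized torus}

Let $L\subset U$ be a reparametrized torus of $H$, for some symplectic form $\Omega$ on $U$. We identify $L$ with $\T^n$. Write $X=X_H$, $z_t=\phi^tz$, $Y_i=\partial/\partial\theta_i$ and $\beta_i=\partial_i\Phi/\Phi$.

\begin{lemma}\label{lem.lin}
For $z\in L$ and $w\in T_zU$,
\begin{equation}\label{eq.key}
\frac d{dt}\,\Omega\big(Y_i(z_t),D\phi^tw\big)=\beta_i(z_t)\,dH(w).
\end{equation}
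Moreover, $\|D\phi^t(z)\|\le C(1+|t|)^3$ for all $z\in L$ and $t\in\R$.
\end{lemma}

\begin{proof}
On $L$ we have $[X,Y_i]=\beta_iX$. Therefore
\[
\frac d{dt}\,D\phi^{-t}\,Y_i(z_t)=\beta_i(z_t)\,X(z).
\]
Pairing with $w$ and using that $\phi^t$ is symplectic gives \eqref{eq.key}. The last display also shows that $D\phi^t$ grows at most linearly on $TL$. Since $L$ is Lagrangian, the forms $\Omega(Y_i,\cdot)$ are coordinates on the normal bundle $TU/TL$. By \eqref{eq.key} the growth there is at most linear as well. The variational equation along $L$ is block triangular, so variation of constants gives a cubic bound for the remaining block.
\end{proof}

The form $\Omega(Y_i,\cdot)$ vanishes on $TL$. So there is $F_i\in C_c^\infty(U)$ with $dF_i=\Omega(Y_i,\cdot)$ at all points of $L$. By \eqref{eq.key} and Lemma \ref{lem.avg}, at the scales $Q$ of Section \ref{sec.shear} and for $z\in L$,
\begin{equation}\label{eq.mult}
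d(R_QF_i)(z)=\sigma_i(z)\,dH(z),\qquad
\sigma_i=Q\,\cA_\chi\beta_i=Q\,\frac{\partial_i\bar\Phi}{\bar\Phi}+O(Q^{-N-1}).
\end{equation}
On $L$ we have $R_Qf=-\cA_{\chi'}f$, and $\int\chi'=0$. So Lemma \ref{lem.avg} also gives
\begin{equation}\label{eq.zero}
|R_Qf(z)|\le CQ^{-N-1}\qquad\text{for all }z\in L\text{ and }f\in\cF_Q .
\end{equation}

\subsection{Proof of Theorem \ref{th.sard}}

A Lagrangian torus has trivial normal bundle, hence a neighborhood diffeomorphic to $\T^n\times\R^n$. Within this neighborhood, the torus is covered by finitely many sets of a fixed countable basis. There are only countably many such finite unions. So it suffices to treat the tori contained in one compact subset $\cK$ of one open set $U\subset\T^n\times\R^n$.

Fix $N$. Take $\nu=2n+2$, the corresponding $\ell$ from Section \ref{sec.shear}, $A=4$ and $G=H$. These choices do not depend on the torus.

Let $L\subset\cK$ be a non rigid reparametrized torus. For large $K$, all its points satisfy (a) by Lemma \ref{lem.lin}, and (b) by \eqref{eq.zero}. The function $\bar\Phi$ has mean $1$. So Lemma \ref{lem.shear} provides $z\in L$ and $i$ with $|\partial_i\bar\Phi(z)|\ge cP^{-2n-1}$. By \eqref{eq.mult} we get $|\sigma_i(z)|\ge cP\ge1$. The function $f=F_i/\sigma_i(z)$ then belongs to $\cF_Q$ and satisfies $d(R_Qf)(z)=dH(z)$. Thus $z$ is $Q$-critical.

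It follows that, for infinitely many powers $Q$ of $2$, the energy of $L$ lies in one of the $CQ^{20n}$ intervals of length $Q^{-N}$ given by Theorem \ref{th.crit}. The sum of $Q^{20n-Ns}$ over the powers of $2$ converges for $s>20n/N$. So the set of these energies has Hausdorff dimension at most $20n/N$, and $N$ is arbitrary.

Finally, reparametrized tori consist of regular points of $H$, and the preimage of a null set by a submersion is null. \hfill$\Box$

\begin{remark}
The dimension of $L$ was used only for the polynomial bound in Lemma \ref{lem.lin}. In $\T^n\times\R^n$ or $\R^{2n}$, the same proof covers lower dimensional tori that carry a reparametrized translation flow, provided that $D\phi^t$ grows at most polynomially along them.
\end{remark}

\subsection{Proof of Theorem \ref{th.typ}}

We apply the criterion with one coefficient $a_l$ in the role of the energy. Fix a compact $\cK\subset U$ and $\nu\ge2n+2$. Take $A=5$, $N=26n+13$ and the corresponding $\ell$.

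Given $l$, freeze all the coefficients except $a=a_l$. On $U\times\R$ consider the vector field $(X_H,0)$, the function $G(z,a)=a$, and the compact set $\cK\times[-1,1]$. Let $\mathcal E_{Q,l}$ be the event that $(z,a_l)$ is $Q$-critical for some $z$. Conditions (a) and (b) are closed and (c) is open, so this event is $\sigma$-compact, hence measurable.

The constant in Theorem \ref{th.crit} is uniform in $l$ and in the frozen coefficients. By Fubini's theorem, $\mathcal E_{Q,l}$ has probability at most $CQ^{12(2n+1)-N}=CQ^{-2n-1}$. By the Borel--Cantelli lemma, almost surely only finitely many events $\mathcal E_{Q,l}$ occur with $Q$ a power of $2$ and $|l|\le Q$. This holds simultaneously for all $\nu$ and for an exhausting sequence of sets $\cK$.

Suppose now that $H$ has a non rigid reparametrized torus $L\subset\cK$ with analytic $\Phi$. We show that, for some $\nu$, infinitely many of these events occur.

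{\it Step 1. The derivative in the parameter.} Let $W=\partial_aH=\epsilon e^{-\varrho|l|}W_l$. For $z\in L$ put
\[
\zeta(t)=\partial_a\phi^t(z)=\int_0^tD\phi^{t-s}X_W(z_s)\,ds .
\]
By Lemma \ref{lem.lin}, $|\zeta(t)|\le C(1+|t|)^4$. So (a) holds on $L$ for large $K$, and (b) holds by \eqref{eq.zero}. Conservation of energy gives $dH(\zeta(t))=W(z)-W(z_t)$. With \eqref{eq.key} this yields
\[
\frac d{dt}\,\Omega(Y_i,\zeta)=\beta_i\,dH(\zeta)-\partial_iW=\beta_i(z_t)\,W(z)-\frac{\partial_i(\Phi W)}{\Phi}(z_t).
\]
Therefore
\begin{equation}\label{eq.par}
\partial_a(R_QF_i)(z)=\sigma_i(z)W(z)-Q\Lambda(W),\qquad\text{where}\quad
\Lambda(w)=\cA_\chi\Big(\frac{\partial_i(\Phi w)}{\Phi}\Big)(z).
\end{equation}
We take for $z$ a maximum point of $\bar\Phi$. Then $\sigma_i(z)=O(Q^{-N-1})$ for every $i$, by \eqref{eq.mult}.

{\it Step 2. The choice of $l$.} In this step constants do not depend on $\nu$, although the required size of $K$ may. By Lemma \ref{lem.shear} and the exponential decay of $\hat\Phi$, there is a slow vector $k\ne0$ with $|k|\le C\log P$. Choose $i$ such that the $i$-th coordinate of $k$ has maximal modulus, and define on $L$
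\[
w_0(\theta)=\frac{\sin 2\pi k\cdot(\theta-z)}{\Phi(\theta)} .
\]
Since $k$ is slow, $\cos2\pi k\cdot(z_t-z)\ge1/2$ for $|t|\le Q$. Hence $|\Lambda(w_0)|\ge c|k|$.

Extend $w_0$ to $\T^{2n}$ with a fixed retraction onto $L$ and a fixed cutoff, so that $\|w_0\|_{C^0}\le C$ and $\|w_0\|_{C^2}\le C|k|^2$. Its convolution $w_1$ with the Jackson kernel of degree $D$ satisfies $\|w_1\|_{C^0}\le C$ and $\|w_1-w_0\|_{C^1}\le C|k|^2/D$. We have $|\Lambda(w)|\le C\|w\|_{C^1}$ for all $w$. So a suitable $D\le C|k|$ gives $|\Lambda(w_1)|\ge c$.

The polynomial $w_1$ is a combination, with bounded coefficients, of the $W_l$ with $|l|\le C|k|$. One of these therefore satisfies $|\Lambda(W_l)|\ge c|k|^{-2n}$. Since $|k|\le C\log P$, for this $l$ we have
\[
|l|\le Q\qquad\text{and}\qquad|\Lambda(W)|\ge P^{-C_1},
\]
with $C_1$ independent of $K$ and $\nu$.

{\it Step 3. Conclusion.} Take $\nu\ge\max(C_1+1,2n+2)$. By \eqref{eq.par}, the number $\sigma'=\partial_a(R_QF_i)(z)$ has modulus at least $1$ for large $K$. The function $f=F_i/\sigma'$ belongs to $\cF_Q$, and \eqref{eq.mult} gives
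\[
d(R_Qf)=da+\frac{\sigma_i(z)}{\sigma'}\,d_zH=da+O(Q^{-N-1})\qquad\text{at }(z,a_l).
\]
This is condition (c). So $\mathcal E_{Q,l}$ occurs for every large $K$, as required. \hfill$\Box$

\section{The Sard criterion. Proof of Theorem \ref{th.crit}}\label{sec.crit}

We use Yomdin's theorem on near-critical values (\cite{Yo}; see also \cite[Chapter 1]{YC}). {\it Let $\mathcal G$ be a real polynomial of degree at most $D$ in $m$ variables. The values of $\mathcal G$ at the points of a ball of radius $R$ where $|d\mathcal G|\le\eta$ are covered by $C(m,D)$ intervals of length $R\eta$.}

We may assume that $Q$ is large. The $Q$-critical points are covered by $CQ^{(2A+2)\dim U}$ balls of radius $Q^{-2A-2}$ centered at $Q$-critical points. Fix one such ball $\mathcal B$, with center $z_0$. It suffices to cover the values of $G$ at the $Q$-critical points of $\mathcal B$ by $C$ intervals of length $Q^{-N}$.

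\subsection{Derivatives of the flow on a small ball}

Consider times of modulus at most $Q$. As long as the orbits from $\mathcal B$ stay within $2Q^{-A-2}$ of the orbit of $z_0$, the matrix $DX$ along them differs from its value along that orbit by $O(Q^{-A-2})$. By (a), variation of constants and Gronwall's lemma, we then have
\[
\|D\phi^{t-s}(\phi^sz)\|\le Q^A\exp\big(CQ^A\,Q^{-A-2}\,Q\big)\le\tfrac32Q^A\qquad(z\in\mathcal B).
\]
This keeps the orbits within $\frac32Q^{-A-2}$ of the orbit of $z_0$. By continuity the bound holds for all $|s|,|t|\le Q$.

Next we claim that on $\mathcal B$, for $1\le j\le N+1$ and $|t|\le Q$,
\begin{equation}\label{eq.der}
\|D^j\phi^t\|\le CQ^{(2A+1)j-A-1}.
\end{equation}
The case $j=1$ was just proved. For $j\ge2$, $D^j\phi^t$ solves the variational equation with zero initial value and a forcing made of terms $D^mX(D^{j_1}\phi^t,\dots,D^{j_m}\phi^t)$, where $m\ge2$ and $j_1+\dots+j_m=j$. By induction the forcing is $O(Q^{(2A+1)j-2A-2})$. Variation of constants costs a factor $CQ^{A+1}$, which gives \eqref{eq.der}.

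\subsection{Reduction to finitely many multipliers}

Rescale $\mathcal B$ to the unit ball. By \eqref{eq.der}, the derivatives of order $N+1$ of $R_Qf$ are now $O(Q^{-N})$, uniformly in $f\in\cF_Q$. The same is true for $G$. So all these functions are within $CQ^{-N}$, in the $C^1$ norm, of their Taylor polynomials of degree $N$ at the center.

Let $G_0$ be the Taylor polynomial of $G$. Let $\mathcal C$ be the closure of the set of Taylor polynomials of the functions $R_Qf$, $f\in\cF_Q$. It is a compact subset of a space whose dimension depends only on $N$ and $\dim U$. Among the bases of its span that consist of elements of $\mathcal C$, choose one, $\pi_1,\dots,\pi_m$, whose determinant has maximal modulus. By Cramer's rule, every element of $\mathcal C$ has the form $\sum\mu_j\pi_j$ with $|\mu_j|\le1$. Consider the polynomial
\[
\mathcal G(z,\mu)=G_0(z)-\sum_{j=1}^m\mu_j\,\pi_j(z),
\]
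which has degree at most $N+1$.

Let $z\in\mathcal B$ be $Q$-critical. By (b), $|\pi_j(z)|\le CQ^{-N}$ for all $j$. By (c), there is $\mu\in[-1,1]^m$ with $|\partial_z\mathcal G(z,\mu)|\le CQ^{-N}$. Hence
\[
|d\mathcal G(z,\mu)|\le CQ^{-N}\qquad\text{and}\qquad|\mathcal G(z,\mu)-G(z)|\le CQ^{-N}.
\]
Yomdin's theorem, applied to $\mathcal G$ on a ball of radius $\sqrt{m+1}$, covers all these values $G(z)$ by $C$ intervals of length $Q^{-N}$. \hfill$\Box$

\end{document}
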